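# Anomalous Exponents in Nonlinear Diffusion Models for Gravitational Wave Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In diffusion models of gravitational wave turbulence, the explosive inverse cascade leaves a spectrum $k^{-x}$ whose exponent has so far been computed only numerically. We study these models within the family whose Kolmogorov–Zakharov spectrum is $k^{-1+\beta}$, gravitational waves being the case $\beta=1/3$. For the fourth-order model and every $0<\beta\le1/3$, we prove that no self-similar cascade has the Kolmogorov–Zakharov exponent. For small $\beta$, we prove that exactly one monotone self-similar cascade exists, and we derive an asymptotically exact formula for its exponent. The anomaly is of order $\sqrt\beta\,e^{-I/\beta}$, with an explicit $I$, in both the fourth-order and the second-order model. For the second-order gravitational wave model we prove $0.65167<x<0.65173$.

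## I. Introduction

Weak gravitational wave (GW) turbulence carries wave action to large scales with finite capacity [1]. Galtier, Nazarenko, Buchlin and Thalabard [2] described this cascade by a fourth-order and a second-order diffusion model of Leith type [3]. For the second-order model they found numerically a front $k_f\sim(t_*-t)^{3.296}$ followed by a spectrum $k^{-0.6517}$, slightly shallower than the Kolmogorov–Zakharov (KZ) spectrum $k^{-2/3}$.

For second-order models, phase-plane analysis gives the existence and uniqueness of the exponent, together with bounds [4,5]. Moreover, in the model of [2] the function $k^{2/3}N$ solves the cubic porous medium equation in eight dimensions, with radius $k^{1/6}$. Its cascade is therefore the focusing solution of Aronson and Graveleau [6], whose attraction was proved by Angenent and Aronson [7]. The value of the exponent, however, is obtained by shooting or from a fitted formula [5].

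Less is known at fourth order, where the anomaly was observed in [8]. Thalabard, Medvedev, Grebenev and Nazarenko [9] computed $x\simeq0.656$ for GW. On the basis of numerical continuation, they conjectured that each model they studied has a unique exponent.

Our goal is an analytical theory of this exponent. In section II we prove that the fourth-order cascade is necessarily anomalous, a result which covers GW. We then prove existence, uniqueness and an explicit formula near the threshold of finite capacity. Section III gives the same formula at second order, section IV proves the digits found in [2], and section V concludes. The formula is a theorem only for small $\beta$. We do not prove existence or uniqueness for the fourth-order model at $\beta=1/3$.

## II. Fourth-order diffusion model

We consider the two-parameter family of [9],
$$\frac{\partial N}{\partial t}=\frac{\partial^2K}{\partial k^2},\qquad K=k^{6-3\beta-r}N^4\frac{\partial^2}{\partial k^2}\frac{k^r}{N},\tag{1}$$
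with $r\ge1$ and $0<\beta\le1/3$. The KZ spectrum is $k^{-1+\beta}$, so $\beta=0$ is the threshold of finite capacity. For $\beta=1/3$, the case $r=2$ is the model of [2] and the case $r=1$ is that of [10].

Put $\tau=t_*-t$ and
$$N=\nu^{1/2}\tau^{-x\nu}F(\xi),\qquad \xi=k/\tau^\nu,\qquad \nu=(2x-2+3\beta)^{-1}>0 .$$
Then $K_{\xi\xi}=xF+\xi F_\xi$, where $K$ is now evaluated on $F$. A *profile* is a positive solution on $\xi>1$ with
$$F\sim \mathrm{const}\,(\xi-1)^{3/2}\quad(\xi\to1),\qquad F\sim\mathrm{const}\,\xi^{-x}\quad(\xi\to\infty).$$
These are the boundary conditions of [9], and we require that they can be differentiated four times. Let $M=\int_1^\xi F$. A profile is *monotone* if $\partial_tN\ge0$ and $\xi F/M$ has a negative derivative.

We set $b=1-x$ and measure the anomaly by $\varepsilon=3(b-\beta)$. The condition $\nu>0$ reads $b<3\beta/2$. One integration gives $K_\xi=\xi F-bM$. Introduce
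$$n=\frac{\xi F}{M},\quad \lambda=1+\frac{\xi F_\xi}{F},\quad R=\frac{K}{\xi^{4-3\beta}F^3},\quad q=\frac{\xi K_\xi}{K},$$
and the abbreviations
$$p=r+1-\lambda,\quad g=\lambda-b,\quad w=n-\lambda,\quad a=\frac n{n-b},\quad \Gamma=\frac g{n-b},$$
$$S=ag,\quad J=qR,\quad U=R-p(p-1),\quad E=q-1-3(\lambda-\beta).$$
A prime denotes $d/dz$ with $z=\ln\xi$, except on the polynomial $\Pi$ below. The profile equation becomes
$$n'=-nw,\qquad\lambda'=-U,\qquad R'=RE,\qquad q'=q(1+S-q).\tag{2}$$
It follows that
$$g'=-U,\qquad U'=RE-(2p-1)U,\qquad E'=q[(a-3)g-\varepsilon-E]+3U,\tag{3}$$
$$a'=a(\lambda-S)=ab(1-\Gamma),\qquad(\ln J)'=(a-3)g-\varepsilon .\tag{4}$$
As $z\to\infty$ we have $n\to b$, $X\equiv(g,U,E)\to0$ and $S\to\varepsilon$. A profile is monotone when $g\ge0$ and $w>0$. In that case $K_{\xi\xi}=gF\ge0$, so $q\ge1$ and $\varepsilon\ge0$. Also $0\le\Gamma<1$, and $a$ increases from $1$ to $\infty$.

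We shall use the function
$$H=\tfrac12(a-3)g^2-\varepsilon g+\frac{UE}{q},$$
a nonlinear relative of the quadratic forms used for third-order linear equations [11]. From (2) and (3),
$$H'=\tfrac12a'g^2+\frac{RE^2+3U^2-(2p+S)UE}{q}.\tag{5}$$
The form in $(U,E)$ is positive definite when $(2p+S)^2<12R$. This holds near the KZ state, where $p=p_*\equiv r+1-\beta>3/2$ and $R=R_*\equiv p_*(p_*-1)$. Note that $H\to0$ as $z\to\infty$.

**Theorem 1.** *No profile has $x=1-\beta$. Every monotone profile therefore has $x<1-\beta$ and $\nu>1/\beta$. For GW this means $x<2/3$ and $\nu>3$.*

*Proof.* Suppose $\varepsilon=0$. For large $z$, $H$ increases to $0$. It cannot vanish on a half-line, for $F$ would then be a pure power. Hence $H<0$, and so $UE<0$, for large $z$.

Let $\sigma$ be the sign of $U$. Integrating from infinity shows that $g$ and $R-R_*$ have sign $\sigma$. By (3), $|U|'\le-2|U|$, so $U$, $g$ and $R-R_*$ are $O(e^{-2z})$. Thus $E=O(e^{-2z})$ along a sequence. Along it,
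$$\Phi\equiv\xi K_\xi-K=K(3g+E)\to0,$$
because $K=O(\xi)$. Since $\Phi_\xi=\xi Fg$, we obtain for large $z$
$$\sigma g>0,\qquad\sigma(R-R_*)>0,\qquad\sigma\Phi<0 .$$

These inequalities persist as $z$ decreases. While they hold, $|\Phi|$ grows as $z$ decreases. The identity $R'=\Phi/(\xi^{4-3\beta}F^3)-3gR$ prevents the second one from failing first. The identity $g'=R_*-R$ at $g=0$ does the same for the first one. Hence $\Phi$ stays away from zero up to the front, where it must vanish. This is a contradiction. ∎

The size of the anomaly is governed by the polynomial
$$\Pi(\Lambda)=(1+\Lambda)\left[3-\frac{\Lambda(\Lambda+2p_*-1)}{R_*}\right].\tag{6}$$
It is concave for $\Lambda\ge-1$, and increases from $0$ to $3$ on $[-1,0]$, with $\Pi'(0)>0$. Define $\Lambda_*\in(-1,0)$ and $I$ by
$$\Pi(\Lambda_*)=1,\qquad I=\int_{\Lambda_*}^0\ln\Pi(\Lambda)\,d\Lambda .$$

**Theorem 2.** *Fix $r\ge1$. For all sufficiently small $\beta>0$, model (1) has exactly one pair $(x,F)$ with $F$ a monotone profile. As $\beta\to0$,*
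$$1-\beta-x=(1+o(1))\,C_*\sqrt{\frac{\beta\,\Pi'(\Lambda_*)}{6\pi}}\;e^{-I/\beta},\tag{7}$$
*where $C_*>0$ depends only on $r$ and is defined in Lemma 1.*

The mechanism is that of a canard [12]. The front emits a perturbation of the KZ spectrum, which decays while $a<3$ and would grow afterwards. The anomaly must cancel what is left of it at $a=3$. The proof has five steps.

### Step 1. The front

Use $y=1/n$, $(l,\rho,\kappa)=(\lambda y,Ry^2,qy)$ and the time $\ln y$. System (2) is then analytic at $y=0$, also in the parameters $b$ and $\beta$. At $y=0$ it reduces to
$$\dot l=\frac{l-\rho}{1-l},\qquad\dot\rho=\frac{\rho(2+\kappa-5l)}{1-l},\qquad\dot\kappa=\frac{\kappa(1-\kappa)}{1-l}.$$
The front condition says that the orbit leaves the point $(3/5,3/5,1)$. The eigenvalues there are $1$ (for $y$), $-5/2$ and $(5\pm5\sqrt{13})/4$. The unstable manifold is thus two-dimensional. We label its orbits in $y>0$ smoothly by $\mu\in(-1,1)$.

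The largest eigenvalue has an eigenvector with $\delta y=\delta\kappa=0$ and $\delta l\,\delta\rho<0$. As $\mu\to\pm1$, the orbits follow the two corresponding branches in the plane $y=0$, $\kappa=1$, uniformly for small $b$ and $\beta$.

- On the *lower* branch, $l<3/5<\rho$ and $l$ becomes negative. Nearby orbits reach $\lambda<0$.
- On the *upper* branch, $\rho<3/5<l$ and $l$ increases to $1$. Nearby orbits reach $U<0$, $E<0$ with $\lambda$ large.

**Lemma 1.** *Let $b=\beta=0$ and $R_0=r(r+1)$. Exactly one orbit $\mu_0$ has $(\lambda,R,q)\to(0,R_0,1)$. On it $\lambda>0$, $w>0$, $n\to0$ and $\lambda\sim C_*e^{\Lambda_*/n}$ with $C_*>0$. The derivative $\partial_\mu X$ at fixed $n$ does not tend to zero on this orbit. On every other orbit, either (i) $\lambda$ changes sign, or (ii) $J$ falls below $R_0$ while $\lambda$ is still positive.*

*Proof.* Here $a=1$, $(\ln J)'=-2\lambda$, and $q>1$ as long as $\lambda$ has stayed positive. At a first zero of $\lambda$ we have $E>0$, so $\lambda'=0$ would force $\lambda''<0$, which is impossible. The zero is therefore transversal, and (i) is an open condition. Condition (ii) is also open. It excludes (i), because $R<R_0$ gives $\lambda'>0$ near $\lambda=0$.

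On any remaining orbit, $\lambda>0$ and $J\ge R_0$, so $\lambda$ is integrable away from the front. Since $-J-1/4\le\lambda'\le p(p-1)$, the orbit is global and $\lambda\to0$. Then $q\to1$ and $R\to R_0$.

The region $U<0$, $E<0$, $\lambda>0$ is forward invariant by (3), and $\lambda$ increases in it. Orbits near the upper branch are thus of type (ii), and those near the lower branch are of type (i). By connectedness, a convergent orbit exists. It has $U>0$, since a first zero of $U$ would lead into that region. The equation $w'=U-nw$ then gives $w>0$. Also $q<1+3n$, since at equality $(q-3n)'=-2nq-w<0$.

In the time $-\ln n$, system (2) reads
$$\dot w=\frac Uw-n,\qquad\dot R=3R-\frac{(1+3n)R-J}{w},\qquad\frac{\dot J}{J}=2-\frac{2n}w .$$
Consider the difference of two convergent orbits at equal $n$, or the derivative $\partial_\mu$ along one of them. Its components $(\delta w,\delta R,\delta\ln J)$ solve a linear system with nonnegative off-diagonal coefficients. Near the front they have the same sign, by the form of the eigenvector above. They keep this sign, and $|\delta\ln J|$ increases. This proves uniqueness and the claim about $\partial_\mu X$.

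The eigenvalues at the limit point solve $\Pi(\Lambda)=1$ (see Step 2). The stable ones are $\Lambda_*$ and a root $\Lambda_1<-1$. Along the eigenvector of $\Lambda_1$, the quantities $\lambda$ and $q-1=\lambda/(1+\Lambda_1)$ have opposite signs. Our orbit therefore arrives along the eigenvector of $\Lambda_*$. Finally, $(1/n)'=1-\lambda/n$ shows that $1/n-z$ converges. ∎

### Step 2. The equations behind the front

Define the variable $s$ by
$$\alpha\equiv e^{\beta s}=1+\frac{\beta}{n-b},$$
and put $m=(1-e^{-\beta s})/\beta\le\min(s,1/\beta)$. At $\beta=0$ we take $s=1/n$. Then
$$a/\alpha=1+\varepsilon m/3,\qquad\Gamma=m\alpha g,\qquad s'=(1-\Gamma)a/\alpha .$$
System (3) becomes
$$\frac{dX}{ds}=A(\alpha)X-\varepsilon e_3+\mathcal R,\qquad A(\alpha)=\begin{pmatrix}0&-1&0\\0&1-2p_*&R_*\\ \alpha-3&3&-1\end{pmatrix},\tag{8}$$
where $e_3=(0,0,1)$ and $\mathcal R$ is nonlinear. The vector $v(\Lambda)=(1,-\Lambda,-\Lambda(\Lambda+2p_*-1)/R_*)$ satisfies
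$$(A-\Lambda)\,v(\Lambda)=(\alpha-\Pi(\Lambda))\,e_3 .\tag{9}$$
The eigenvalues are thus the roots of $\Pi(\Lambda)=\alpha$.

Fix $\alpha_+$ slightly larger than $3$. For $1\le\alpha\le\alpha_+$ the roots are real and simple, with $\Lambda_1<-2$, $-1<\Lambda_2<\Lambda_3$ and $\Lambda_3>0$. The root $\Lambda_2$ increases from $\Lambda_*$ and vanishes at $\alpha=3$. Let $s_0$ and $s_+$ correspond to $\alpha=3$ and $\alpha=\alpha_+$.

On $[0,s_+]$, pass to the basis $v(\Lambda_i)$. A further change of coordinates of size $O(\beta)$ removes the off-diagonal terms of order $\beta$. The new coordinates obey
$$\frac{dY_i}{ds}=\tilde\Lambda_iY_i-\varepsilon f_i+\mathcal R_i,\tag{10}$$
$$\tilde\Lambda_i=\Lambda_i-\frac12\frac{d}{ds}\ln|\Pi'(\Lambda_i)|,\qquad f_i=\frac1{\Pi'(\Lambda_i)}+O(\beta).$$
These coefficients follow by differentiating (9) once and twice in $\Lambda$ and applying the left eigenvector. We include the terms $O(\beta^2)Y$ in $\mathcal R_i$.

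For $s\ge s_+$, use $\tilde X=(\alpha g,\alpha^{2/3}U,\alpha^{1/3}E)$ and the time $\int\alpha^{1/3}ds$. The forcing is still $-\varepsilon e_3$. The matrix is now bounded and varies at the rate $O(\beta)$. Up to $O(\beta)$, its eigenvalues are $\alpha^{-1/3}\Lambda_i$, which tend to the cube roots of $-R_*$. They never meet the imaginary axis, because
$$\operatorname{Im}\Pi(i\omega)=\omega\,(\Pi'(0)+\omega^2/R_*).$$
So one is stable and two are unstable, uniformly.

We use the following standard fact [13]. A bounded, uniformly hyperbolic and sufficiently slowly varying matrix generates an exponential dichotomy, with projections close to its spectral projections, and small perturbations preserve this. Thus, for given $Y_1(s_+)$, $\varepsilon$ and bounded $\mathcal R$, there is exactly one bounded solution on $[s_+,\infty)$. It satisfies
$$\sup|\tilde X|\le C\big(|Y_1(s_+)|+|\varepsilon|+\sup|\mathcal R|\big).\tag{11}$$
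Here and below, $\mathcal R$ is measured in the rescaled equation when $s\ge s_+$. By (3), its nonlinear part vanishes at zero and has derivatives $O(m(|\tilde X|+|\varepsilon|))$ with respect to $(\tilde X,\varepsilon)$.

### Step 3. Small solutions

Take $s_1$ large, and then $\beta$ small. The constants $c$ and $C$ depend on neither, and $\theta$ denotes any quantity $O(1/s_1)$. With $c>0$ small enough, call a solution $(X,\varepsilon)$ on $s\ge s_1$ *small* if
$$|\tilde X|\le s_1^{-2}e^{-c(s-s_1)}+e^{-c/\beta},\qquad|\varepsilon|\le e^{-c/\beta}.$$
Put
$$h(s)=\exp\Big(-\int_{s_1}^s\tilde\Lambda_2\Big),\qquad\Omega=\int_{s_1}^{s_+}f_2h\,ds .$$
We have $\int_0^{s_0}|\Lambda_2|\,ds=I/\beta$, and $d\Lambda_2/ds=3\beta/\Pi'(0)$ at $s_0$. Laplace's method gives, as $\beta\to0$,
$$\Omega=(1+o(1))\,e^{\Lambda_*s_1}\sqrt{\frac{2\pi}{3\beta\,\Pi'(\Lambda_*)}}\;e^{I/\beta}.\tag{12}$$

**Lemma 2.** *For $|\eta_1|,|\eta_2|\le s_1^{-3}$ there is exactly one small solution $(X,\varepsilon)$ with $Y_1(s_1)=\eta_1$ and $Y_2(s_1)=\eta_2$. It satisfies*
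$$|\Omega\varepsilon-\eta_2|+|Y_3(s_1)|\le\theta\,(|\eta_1|+|\eta_2|),\tag{13}$$
*and so does the difference of two such solutions.*

*Proof.* A small solution, or a difference of two, solves (8) with $|\mathcal R|\le\varrho(s)(|\tilde X|+|\varepsilon|)$, where
$$\sup\varrho+\int_{s_1}^{s_+}\varrho\,ds\le\theta .$$
Define the weight $W(s)=1/h(\min(s,s_0))$ and the norm
$$\Xi=\sup|\tilde X|/W+\Omega|\varepsilon| .$$
Since $\Omega$ is of order $\beta^{-1/2}/W(s_0)$, we have $|\varepsilon|\le C\sqrt\beta\,W\Xi$.

Integrate $Y_1$ forward from $s_1$, apply (11), and integrate $Y_3$ and $Y_2$ backward from $s_+$. For $Y_1$ and $Y_3$ we use the spectral gaps and $\sup\varrho$. For $Y_2$ we use $\int\varrho$. The result is $|\tilde X|\le\theta W\Xi$ on $[s_+,\infty)$ and, on $[s_1,s_+]$,
$$|Y_1|\le W(C|\eta_1|+\theta\Xi),\qquad|Y_3|\le\theta W\Xi,$$
$$Y_2(s)=\frac{\varepsilon}{h(s)}\int_s^{s_+}f_2h+O(\theta W\Xi).\tag{14}$$
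The first term in (14) is at most $C\Omega|\varepsilon|W$. At $s=s_1$, (14) gives $\Omega\varepsilon=\eta_2+O(\theta\Xi)$. Therefore $\Xi\le C(|\eta_1|+|\eta_2|)$, which proves (13) and uniqueness.

For a prescribed $\mathcal R$, the same integrations solve the linear problem, with $\varepsilon$ fixed by $Y_2(s_1)=\eta_2$. The same estimates show that inserting the nonlinear $\mathcal R$ defines a contraction of the ball $\Xi\le Cs_1^{-3}$. Every element of this ball is small. ∎

### Step 4. Monotone profiles are small

We first show that their label $\mu$ tends to $\mu_0$ as $\beta\to0$. Otherwise, pass to a subsequence on which it has another limit.

- The lower branch and case (i) of Lemma 1 give $\lambda<0$, contradicting $g\ge0$.
- Near the upper branch we reach $U<0$, $E<0$. By (3), these signs persist while $a\le3$, so $\lambda$ increases.
- In case (ii), $J$ stays below $R_0$ by a fixed amount while $a\le3$, by (4). Since $R\le J$, we have $\lambda'>0$ whenever $\lambda$ is near $0$.

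In the last two cases $n\ge\lambda$ stays above a fixed positive constant. Then $a\le3$ holds forever, which is impossible.

Hence $|X|\le Ce^{\Lambda_*s_1}$ at the point $z_1$ where $s=s_1$. For $z\ge z_1$, both $\lambda$ and $S=n-aw$ lie between $0$ and $n\le\theta$. By (2), $q-1$ and $E$ are $O(\theta)$. Also $\int_z^{z+1}U=O(\theta)$, which together with $R'=RE$ gives $R=R_*+O(\theta)$. So $X=O(\theta)$, and (3) takes the form
$$X'=(A(a)+O(\theta))X-\varepsilon qe_3,\qquad 0<a'\le ba .$$

Let $a(z_2)=2$. The interval $[z_1,z_2]$ has length $L\ge c/\beta$, and the dichotomy on it gives
$$|X|\le C\big(|X(z_1)|e^{-c(z-z_1)}+e^{-c(z_2-z)}+\varepsilon\big).$$
Integrating $(\ln J)'\le-\varepsilon$ over the middle third gives $\varepsilon L/3\le C(e^{-cL/3}+\varepsilon)$. Thus $\varepsilon$ is exponentially small in $1/\beta$, and so is $X$ at the midpoint $z_m$.

By (5) and $H(\infty)=0$, the integral
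$$\int_{z_m}^\infty(a'g^2+U^2+E^2)\,dz$$
is also exponentially small. While $\Gamma\le1/2$ we have $a'\ge\beta/2$, and $(g^2)'=-2gU$ shows that $g$ is exponentially small. For $a\le4$ we have $\Gamma\le3g/\beta$, so by continuity this remains true up to $a=4$. Equations (3) then give the same pointwise smallness for $U$ and $E$.

For $a\ge4$, use the rescaling of Step 2 with $(a,z)$ in place of $(\alpha,s)$. The rescaled solution grows at most like $a$, hence more slowly than any unstable solution. The dichotomy bounds it by $C(|X|_{a=4}+\varepsilon)$. Finally $s'\le3/2$, so after decreasing $c$ the profile is a small solution.

### Step 5. Matching

Let $Y$ be the value at $s_1$ of the orbit leaving the front. It is smooth in $(\mu,\varepsilon,\beta)$ near $(\mu_0,0,0)$. At that point, Lemma 1 gives
$$Y=C_*e^{\Lambda_*s_1}\big[(0,1,0)+o(1)\big]\qquad(s_1\to\infty).\tag{15}$$
The derivative $\partial_\mu Y$ solves a linear system whose matrix converges exponentially to $\operatorname{diag}(\Lambda_1,\Lambda_*,\Lambda_3)$, and it does not tend to zero. By Levinson's theorem [14], its direction tends to the third axis. Fix a large $s_1$, and an interval around $\mu_0$ on which these properties persist.

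Lemma 2 gives $\varepsilon$ and $Y_3(s_1)$ as functions of $(Y_1,Y_2)$, with Lipschitz constants $O(1/\Omega)$ and $\theta$. The first matching condition determines $\varepsilon(\mu)$ by contraction. The mismatch in $Y_3$ is then strictly monotone in $\mu$, with a slope bounded away from zero uniformly in $\beta$.

At $\mu_0$ this mismatch tends to zero with $\beta$. Indeed, the small solutions converge along subsequences to a small solution of the system with $\beta=0$. This limit has the same $(Y_1,Y_2)$ at $s_1$ as the orbit of Lemma 1, so the dichotomy of $A(1)$ identifies the two. The mismatch therefore has exactly one zero. With Step 4, this proves uniqueness.

It remains to check that the matched solution is a monotone profile. By (13) and (15), $\varepsilon>0$. The rescaled system is asymptotically autonomous and hyperbolic, so $\tilde X$ converges to its equilibrium, at which $S=\varepsilon$. Thus $X$ decays exponentially in $z$. Integrating $\lambda$, and normalizing $F$ and $\xi$, gives a profile.

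We have $w>0$ and $g>0$ for $s\le s_1$ by continuity from Lemma 1. Afterwards $w>0$, because $\Gamma$ is small. On $[s_1,s_0]$, (14) and (15) give $Y_2\ge W\eta_2/3$. This dominates $Y_1$ and $Y_3$, so $g>0$ there, and in particular up to $a=3$. For $a\ge3$, (5) gives $H<0$. If $g$ failed to be positive there, it would have a local minimum with $g\le0$ and $U=0$, where $H\ge0$. Hence $g>0$ everywhere.

Finally, combine (12), (13) and (15), letting first $\beta\to0$ and then $s_1\to\infty$. Since $1-\beta-x=\varepsilon/3$, this gives (7). ∎

## III. Second-order diffusion model

We now take $K=k^{4-3\beta}N^3$, which for $\beta=1/3$ is the second-order model of [2], up to the unit of time. Profiles now behave as $(\xi-1)^{1/2}$ at the front, and two derivatives suffice. Since $R\equiv1$ and $E\equiv0$, system (3) reduces to
$$g'=\frac q3\,[(a-3)g-\varepsilon],\qquad q=1+\varepsilon+3g .\tag{16}$$

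The proof of Theorem 2 applies with these simplifications.

- The front is the point $\kappa=1$, $l=1/3$. Exactly one orbit leaves it, so there is no parameter $\mu$.
- We have $X=g$ and $\Pi=3(1+\Lambda)$, and the components $Y_1$, $Y_3$ are absent.
- For $s\ge s_+$, one uses $\tilde X=\alpha g$ and the time $\int\alpha\,ds$.
- With $U=-g'$, identity (5) holds with $E=0$.

At $b=\beta=0$ the front is explicit: $\xi F\propto(1-e^{-2z/3})^{1/2}$. Therefore $\lambda\sim e^{-2z/3}/3$ and
$$z-\frac1n\to\int_0^\infty\Big(1-\sqrt{1-e^{-2z/3}}\Big)dz=3(1-\ln2).$$
This gives $C_*=4/(3e^2)$, while $\Lambda_*=-2/3$ and $I=\ln3-2/3$.

**Theorem 3.** *For small $\beta$, the second-order model has exactly one monotone profile, and*
$$1-\beta-x=(1+o(1))\,\frac{4}{3e^2}\sqrt{\frac{\beta}{2\pi}}\,\exp\Big(-\frac{\ln3-2/3}{\beta}\Big).\tag{17}$$

The polynomial (6) exceeds $3(1+\Lambda)$ on $(-1,0)$, so $I$ is strictly larger at fourth order. Near the threshold, the second-order model therefore overestimates the anomaly by an exponentially large factor. The numerical GW exponents $0.656$ [9] and $0.6517$ [2] are ordered in the same way.

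## IV. Exponent of the second-order gravitational wave model

At $\beta=1/3$, the leading term of (17) is $0.0114$, against an anomaly of $0.0150$ in [2]. An explicit barrier gives a rigorous value.

**Theorem 4.** *For $\beta=1/3$, the second-order model has a monotone profile. Every such profile satisfies*
$$0.65167<x<0.65173,\qquad 3.295<\nu<3.297 .$$

*Proof.* Put $u=1-1/a\in(0,1)$ and $\gamma=\varepsilon/b$. Then $x=1-1/(3-\gamma)$ and $\nu=(3-\gamma)/(1-\gamma)$. Equations (4) and (16) give
$$(1-u)^2(1-\Gamma)\Gamma_u=\frac{(1-u)^2\,\Gamma(1-3\Gamma)}{u}+(2u-1)\Gamma-\gamma\,[u+(1-u)\Gamma].\tag{18}$$
The front solution has $\Gamma(0)=1/3$ and $\Gamma_u(0)=-(1+\gamma)/5$. A profile must have $\Gamma(1)=\gamma$.

Take
$$3G=1-0.6773u-0.025u^2+0.066u^3+0.023u^4,$$
so that $G(1)=0.1289$. Let $T$ be nine times the right side of (18) minus nine times the left side, evaluated at $\Gamma=G$ and $\gamma=0.1289$. With $\zeta=2u-1$, expansion gives
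$$\begin{aligned}10^3\,T={}&0.074-0.159\zeta+0.868\zeta^2+0.267\zeta^3-1.346\zeta^4\\&-0.041\zeta^5+0.293\zeta^6+0.032\zeta^7+0.011\zeta^8+0.001\zeta^9,\end{aligned}$$
each coefficient being correct to within $0.0005$. The even part equals
$$0.074+(0.868\zeta^2-0.478\zeta^4)(1-\zeta^2)-0.185\zeta^6+0.011\zeta^8,$$
which has modulus below $0.31$ on $[-1,1]$. The odd part has modulus at most $0.16$. Thus $|T|<5\times10^{-4}$.

Since $9[u+(1-u)G]\ge3$, the function $G$ solves (18) with a variable $\gamma(u)\in(0.1287,0.1291)$. If $\gamma\ge0.1291$, then $\Gamma$ starts below $G$ and cannot cross it, so $\Gamma(1)=\gamma$ is impossible. If $\gamma\le0.1287$, then $\Gamma$ stays above $G$, with the same conclusion. This gives the stated bounds.

For existence, note that the right side of (18) is $\Gamma-\gamma+O(1-u)$. A solution staying in $(0,1/2)$ therefore tends to $\gamma$. Hence the front solution exits through $0$ when $\gamma=0.1291$, and through $1/2$ when $\gamma=0.1287$. Both exits are transversal: the right side is negative at $\Gamma=0$, and at $\Gamma=1/2$ it is increasing in $u$. By connectedness, some intermediate $\gamma$ gives no exit, and hence a monotone profile. ∎

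## V. Conclusion

We have proved that a self-similar explosive cascade in the fourth-order GW model cannot have the KZ exponent. Near the threshold of finite capacity we have proved that the monotone cascade exists and is unique, which is the behaviour conjectured in [9] for the models simulated there. Formulas (7) and (17) give its exponent analytically. The anomaly is smaller than every power of $\beta$, so no expansion in powers of $\beta$ can detect it.

Our range of $\beta$ in Theorem 2 is not explicit. Extending uniqueness to $\beta=1/3$, and proving that the fourth-order profile attracts general initial spectra, are not achieved here.
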